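\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bg}{\widehat{\mathbb G}_m}
\newcommand{\X}{\mathscr X}
\newcommand{\cs}{\mathcal S}
\newcommand{\cn}{\mathcal N}
\newcommand{\ck}{\mathcal K}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\txi}{\tilde\xi}
\newcommand{\dR}{\widehat{\mathrm{dR}}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\fil}{Fil}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fibre}{Fibre}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Syn}{Syn}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
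\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The cone of the de Rham logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the cone of the de Rham logarithm of Flach, Krause and Morin in every weight $n$ and for every derived $p$-adic formal scheme. It has a finite functorial filtration whose graded pieces are syntomic cohomology of lower weight and Hodge cohomology, both with explicit finite coefficients. This is an integral form of the Beilinson fibre square in all weights. The cone is annihilated by $p^n(n-1)!$ if $p-1\nmid n$ and by $p^{n+1}n!$ if $p-1\mid n$, and this bound is optimal for all $p$ and $n$. The same bound holds with coefficients in effective prismatic $F$-gauges on flat quasisyntomic formal schemes. The main step is an integral comparison of prismatic and Fontaine--Messing syntomic cohomology in all weights.
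\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The de Rham logarithm maps relative syntomic cohomology to Hodge truncated derived de Rham cohomology. It is known to be a rational isomorphism, and its cone is known in weights below $p-1$. In this article we compute the cone in all weights, up to extensions, and we find its exact exponent. We begin with what is known.

\subsection{The de Rham logarithm}
Let $\X$ be a derived $p$-adic formal scheme, $\X/p=\X\otimes^L\bF_p$ and $n\geq1$. Using the comparison maps of Bhatt and Lurie \cite{BL}, Flach, Krause and Morin \cite[Prop.~1.2.1]{FKM} construct a commutative square
\begin{equation}\label{square}\begin{CD}
R\Gamma_\syn(\X,\bz_p(n))@>>>R\Gamma_\syn(\X/p,\bz_p(n))\\
@VVV@VVV\\
\fil^{\geq n}_{Hod}\dR_\X@>>>\dR_\X
\end{CD}\end{equation}
which they call the fundamental square. It is a prismatic version of the Beilinson fibre square \cite{Bei,AMMN}. The induced map of horizontal fibres is the de Rham logarithm
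$$\log_\X:R\Gamma_\syn(\X,\bz_p(n))^\rel\to\dR_\X^{<n}[-1].$$
For quasi-compact and quasi-separated $\X$, their main theorem \cite[Thm.~1.2.1]{FKM} has four parts. By a), $\log_\X$ is a rational isomorphism. By b), its cone is $\dR^{<n}_{\X/p}[-1]$ if $n<p-1$. Part c) computes its determinant under finiteness assumptions on $\X$. Part d) shows that it inverts the Bloch--Kato exponential map if $\X$ is smooth and proper over the ring of integers of a $p$-adic field.

\subsection{The cone in arbitrary weight}
For $k\geq0$ and $n\geq 1$ put
$$e_k:=\begin{cases}p&k=0\\ pk&p-1\nmid k\\ 1&\text{otherwise,}\end{cases}\qquad
a_n:=\prod_{0\leq k<n}e_k,\qquad b_n:=\prod_{\substack{0<k\leq n\\ p-1\mid k}}pk$$
and
$$c_n:=a_nb_n=\begin{cases}p^n(n-1)!&p-1\nmid n\\ p^{n+1}n!&p-1\mid n.\end{cases}$$
We write $L\widehat\Omega^j_\X$ for $p$-complete derived Hodge cohomology $R\Gamma(\X,\bigwedge^jL_{\X/\bz_p})^\wedge_p$. Our main result extends parts a) and b) of \cite[Thm.~1.2.1]{FKM} as follows.

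\begin{theorem}\label{main}
Let $p$ be any prime and $n\geq1$.
\begin{enumerate}
\item[a)] (The cone) For every derived formal scheme $\X$ there is a fibre sequence
$$\ck_n(\X)\to\Cone(\log_\X)\to\cq_n(\X)[-1].$$
The complex $\ck_n(\X)$ has a finite filtration with graded pieces
$$R\Gamma_\syn(\X,\bz_p(n-k))/pk,\qquad 0<k\leq n,\quad p-1\mid k,$$
and $\cq_n(\X)$ has a finite filtration with graded pieces
$$\bigl(L\widehat\Omega^j_\X/e_k\bigr)[-j],\qquad j,k\geq0,\quad j+k<n.$$
The sequence and both filtrations are functorial in $\X$.
\item[b)] (The exponent) The functors $\ck_n$, $\cq_n$ and $\Cone(\log)$ are annihilated by $b_n$, $a_n$ and $c_n$, respectively. In particular (\ref{square}) is rationally Cartesian without any finiteness assumption on $\X$.
\item[c)] (Optimality) There is a smooth quasi-compact formal scheme $\X/\bz_p$ and an integer $i$ such that the cokernel of $H^i(\log_\X)$ is not annihilated by $c_n/p$.
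\item[d)] (Coefficients) Let $\X$ be a $p$-torsion free quasisyntomic formal scheme and $\mathscr E$ an effective prismatic $F$-gauge on $\X$, not necessarily perfect. Then the cone of the de Rham logarithm of $\mathscr E\{n\}$ (see \ref{global}) sits in a functorial fibre sequence
$$\ck_n(\mathscr E)\to\Cone(\log_{\mathscr E})\to\cq_n(\mathscr E)[-1].$$
Here $\ck_n(\mathscr E)$ has a finite filtration with graded pieces $R\Gamma_\syn(\X,\mathscr E\{n-k\})/pk$ for $0<k\leq n$, $p-1\mid k$, and $\cq_n(\mathscr E)$ is annihilated by $a_n$. Hence $\Cone(\log_{\mathscr E})$ is annihilated by $c_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part a) is Cor.~\ref{globalcor} together with Thm.~\ref{qfil}. Parts b) and d) are contained in Cor.~\ref{globalcor}, and part c) is Prop.~\ref{unram} together with Prop.~\ref{dyadic}.
\end{proof}

We do not compute the extensions between the graded pieces. Part c) shows that they are far from split.

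\begin{corollary}\label{cor}
Let $n\geq1$.
\begin{enumerate}
\item[a)] (The integral exponential) There is a map
$$\mathrm{Exp}_\X:\dR^{<n}_\X[-1]\to R\Gamma_\syn(\X,\bz_p(n))^\rel,$$
functorial in $\X$, with $\log_\X\circ\,\mathrm{Exp}_\X\simeq c_n$. There is no such map with $c_n/p$ in place of $c_n$.
\item[b)] (Lifting) If $\alpha\in H^i_\syn(\X/p,\bz_p(n))$ maps to zero in $H^i(\dR^{<n}_\X)$, then $c_n\alpha$ lifts to $H^i_\syn(\X,\bz_p(n))$.
\item[c)] (The Bloch--Kato exponential map) Let $K/\bq_p$ be finite, $\X/\co_K$ smooth and proper, and $V=H^i_\et(\X_{\mathbb C_p},\bq_p(n))$. If $\omega\in D_{dR}(V)/F^{\geq0}$ comes from $H^i(\dR^{<n}_\X)$, then $c_n\exp_V(\omega)$ comes from $H^{i+1}_\et(\X_K,\bz_p(n))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part a) follows from Thm.~\ref{main} b) and c). In b) the obstruction to lifting $\alpha$ lies in the kernel of $H^{i+1}(\log_\X)$, which is annihilated by $c_n$. For c) apply \cite[Thm.~1.2.1 d)]{FKM} to $\mathrm{Exp}_\X(\omega)$.
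\end{proof}

\begin{remark}(Previous work)
Beilinson \cite{Bei} and Antieau, Mathew, Morrow and Nikolaus \cite[Cor.~B, Thm.~6.17]{AMMN} compare relative $K$-theory with cyclic homology up to bounded denominators. The latter authors also treat syntomic cohomology, and they obtain integral statements for $n\leq p-2$. A filtered version is due to Antieau and Riggenbach \cite{AR}. The integral statement for smooth $\X$, small weight and Fontaine--Messing cohomology goes back to Bloch, Esnault and Kerz \cite[Thm.~5.4]{BEK}. For $F$-gauges on $W(k)$ with weights in $[0,p-2]$ see Terentiuk, Vologodsky and Xu \cite{TVX}. Hauck \cite{Hau} proves the rational form of d) for perfect $F$-gauges on smooth proper $\X/\bz_p$. He also reports an unpublished proof of the Beilinson fibre square by Lurie, which should remove properness. We are not aware of an earlier description of the cone, or of its exponent, in general weight. For odd $p$ the lower bound in c) is an easy consequence of a volume formula of Bloch and Kato \cite[Thm.~4.2]{BK}. What is new is that this lower bound is never exceeded.
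\end{remark}

\subsection{Fontaine--Messing syntomic cohomology}\label{introFM}
Locally in the quasisyntomic topology of a flat $\X$, prismatic cohomology is a subring $\Delta$ of the discrete ring $D=\dR$. The ring $D$ carries the Hodge filtration $F^\star D$ and, being the prismatic cohomology of the reduction modulo $p$, a Nygaard filtration $\cn^\star D$. The two outer terms in Thm.~\ref{main} a) come from the intersection and the sum of these filtrations:
$$B^i:=F^iD\cap\cn^iD,\qquad Q^i:=D/(F^iD+\cn^iD).$$
The complex $\cq_n$ is the globalisation of $Q^n$. The globalisation of $\fibre(1-\varphi/p^n:B^n\to D)$ is the quasisyntomic form of the syntomic cohomology of Fontaine and Messing \cite{FM}. We denote it by $R\Gamma^{\mathrm{FM}}_\syn(\X,\bz_p(n))$.

\begin{theorem}\label{FMthm}
For every derived formal scheme $\X$ and $n\geq1$ there is a functorial fibre sequence
$$R\Gamma_\syn(\X,\bz_p(n))\to R\Gamma^{\mathrm{FM}}_\syn(\X,\bz_p(n))\to\ck_n(\X).$$
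\end{theorem}

\begin{proof}See Cor.~\ref{globalcor}.\end{proof}

For $n\leq p-2$, or rationally, this is \cite[Thm.~F]{AMMN}. The idea of the proof is to filter $D$ by the subgroups $W_m=D\cap(p^mm!)^{-1}\Delta$. After a choice of $p$-power roots of unity, $D$ is obtained from $\Delta$ by adjoining the divided powers of $x=(q-1)^{p-1}/p$, and $W_m$ is spanned by those of order at most $m$. For $\co_{\mathbb C_p}$ this presentation of $D=A_{cris}$ and the resulting generators of $B^n$ are due to Fontaine \cite[\S\S5.2--5.3]{Fon}. The element $x$ depends on the choice. The class of $x^m/m!$ in $W_m/W_{m-1}\simeq\Delta/pm$ does not, once the correct Breuil--Kisin twist is inserted. So the graded pieces descend to $\bz_p$, and we show that they carry the Nygaard filtration shifted by $m(p-1)$.

The shape of this filtration was suggested by the relation between $THH(\bz_p)$ and the image of $J$ found by Devalapurkar and Raksit \cite{DR}. The proof uses neither their result nor the syntomic logarithm of \cite{FKM}.

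\subsection{Organisation of this article}
Section \ref{local} contains the computations with $W_m$, $B^\star$ and $Q^\star$. In section \ref{conesec} we deduce the fibre sequence, the filtration on $\ck_n$ and the upper bounds. Section \ref{optsec} proves optimality. In section \ref{qsec} we construct the filtration on $\cq_n$.

\subsection{Conventions}
Complexes are derived $p$-complete, and for a complex $C$ we write $C/a$ for the cone of multiplication by $a$. We write $a\sim b$ if $a$ and $b$ have the same $p$-adic valuation, and $\gamma_m(y)=y^m/m!$. Decreasing filtrations are indexed by $i\geq0$ and extended constantly to $i<0$.

An object of a stable $\infty$-category, for example a functor with values in complexes, is \emph{annihilated by $a$} if $a\cdot\mathrm{id}$ is nullhomotopic. If the outer terms of a fibre sequence are annihilated by $a$ and $b$, then the middle term is annihilated by $ab$.

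\section{Quasiregular semiperfectoid rings}\label{local}

In this section all modules are discrete, and tensor products are not completed unless indicated.

\subsection{Prismatic and de Rham cohomology}
Let $A=\bz_p[[\mu]]$, $q=1+\mu$ and $\varphi(q)=q^p$. Put
\begin{equation}\label{xi}\txi:=\varphi(\mu)/\mu=\mu^{p-1}+p\varepsilon,\qquad\varepsilon\in1+\mu A.\end{equation}
Let $(A_\infty,(\txi))$ be the perfection of the prism $(A,(\txi))$. Put $\xi=\varphi^{-1}(\txi)\in A_\infty$ and $\bz_p^{cyc}=A_\infty/\txi$.

\begin{definition}
Let $\cs$ be the category of $p$-torsion free quasiregular semiperfectoid rings $S$ which admit a homomorphism $\bz_p^{cyc}\to S$. We call such a homomorphism a \emph{framing}. It is not part of the data, and morphisms in $\cs$ are arbitrary ring homomorphisms.
\end{definition}

For $S\in\cs$ let $\Delta$ and $D$ be the absolute prismatic cohomology of $S$ and $S/p$, with Nygaard filtrations $\cn^\star\Delta$ and $\cn^\star D$. Put $G^i=\gr^i_\cn\Delta$. We identify $D$ with $\dR_S$ by \cite[Thm.~5.4.2]{BL} and write $F^\star D$ for the Hodge filtration. We need the following known facts.

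\begin{prop}\label{known}
Let $S\in\cs$ and choose a framing.
\begin{enumerate}
\item[a)] The rings $\Delta$ and $D$ are discrete and underlie the initial prisms $(\Delta,I)$ of $S$ and $(D,(p))$ of $S/p$. One has $I=\txi\Delta$, $ID=pD$, $\cn^i\Delta=\varphi^{-1}(I^i)$ and $\cn^iD=\varphi^{-1}(p^iD)$.
\item[b)] Each $G^i$ is $p$-torsion free, and $\varphi/\txi^i$ induces an injection $G^i/p\to\Delta/(p,\txi)$. The ring $\Delta$ is flat over $A$ and $\mu$-adically separated.
\item[c)] The $F^iD$ are ideals and $D/F^iD$ is $p$-torsion free. The preimage of $F^iD$ in $\Delta$ is $\cn^i\Delta$.
\item[d)] The Breuil--Kisin twist $\Delta\{1\}$ has a basis $s$ with $\varphi(s)=s/\txi$.
\end{enumerate}
\end{prop}

\begin{proof}
For a) see \cite[Lemma 3.5, Prop.~7.2, Prop.~7.10]{BS} and \cite[\S5.6]{BL}.

By \cite[Thm.~12.2]{BS} the map $\varphi/\txi^i$ identifies $G^i$ with the $i$-th step of the conjugate filtration of $\Delta/\txi$. This filtration is exhaustive modulo $p$. Its graded pieces are $p$-completely flat $S$-modules, hence $p$-torsion free. This gives the first sentence of b) and shows that $\Delta/\txi$ is flat over the discrete valuation ring $A/\txi$. So $\Delta$ is complete and completely flat for the maximal ideal of the noetherian ring $A$, and therefore flat and separated.

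The Hodge filtration on $D$ is a divided power filtration (see the proof of \cite[Prop.~5.1.1]{FKM}), and its graded pieces are $p$-completely flat $S$-modules. The de Rham specialisation $\Delta\to D$ is filtered and $G^i\to\gr^i_FD$ is a rational isomorphism \cite[Constr.~5.5.3, Prop.~5.5.12]{BL}. By b) it is injective, which gives c).

Part d) is \cite[Prop.~2.6.1]{BL}, where $s$ is the prismatic logarithm of $q^p$ divided by $q-1$.
\end{proof}

We shall also use \cite[Lemma 2.35]{BS} in the following form.
\begin{equation}\label{pd}
\parbox{0.85\textwidth}{If $C$ is a $p$-torsion free $\delta$-ring over $\bz_{(p)}$ and $y\in C$ satisfies $\varphi(y)\in pC$, then $\gamma_m(y)\in C$ for all $m$.}
\end{equation}

\subsection{The $W$-filtration}
Put $x=\mu^{p-1}/p$ and
$$\Lambda_m:=\sum_{l\leq m}A\gamma_l(x)\subseteq\Lambda:=\sum_{l\geq0}A\gamma_l(x)\subseteq A[1/p].$$
For $m\geq1$ we have
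\begin{equation}\label{relations}
pm\,\gamma_m(x)=\mu^{p-1}\gamma_{m-1}(x),\qquad\varphi(\gamma_m(x))=\txi^{m(p-1)}\gamma_m(x).
\end{equation}
If $a\in A$ and $a\gamma_m(x)\in\Lambda_{m-1}$, then multiplying by $p^{m-1}(m-1)!$ gives $a\mu^{m(p-1)}\in pmA$, so $a\in pmA$. Hence $\Lambda_m/\Lambda_{m-1}\simeq A/pm$. It follows that the first relations in (\ref{relations}) give a presentation of the $A$-module $\Lambda$. In particular
\begin{equation}\label{lambdamodp}\Lambda/p=\bigoplus_{m\geq0}A/(p,\txi)\cdot\gamma_m(x).\end{equation}

\begin{lemma}\label{Wlemma}
Let $S\in\cs$ and choose a framing.
\begin{enumerate}
\item[a)] One has $D=(\Delta\otimes_A\Lambda)^\wedge_p$ and $D/p=\bigoplus_{m\geq0}\Delta/(p,\txi)\cdot\gamma_m(x)$.
\item[b)] The map $\Delta\to D$ is injective, and the submodule
$$W_m:=\{y\in D\mid p^mm!\,y\in\Delta\}$$
is equal to $\sum_{l\leq m}\Delta\gamma_l(x)$. For $m\geq1$ multiplication by $\gamma_m(x)$ induces an isomorphism $\Delta/pm\simeq W_m/W_{m-1}$.
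\end{enumerate}
\end{lemma}

\begin{proof}
a) By (\ref{xi}) we have $\txi\in p\Lambda$. For $m\geq1$ both $\varphi(\gamma_m(x))$ and $\gamma_m(x)^p$ lie in $p\Lambda$, so $\Lambda$ is a $\delta$-ring. By flatness $D':=(\Delta\otimes_A\Lambda)^\wedge_p$ is $p$-torsion free, and $(D',(p))$ is a prism under $(\Delta,I)$.

A prism over $S/p$ is the same as a prism of the form $(C,(p))$ under $(\Delta,I)$. For such a prism $\txi\in pC$, hence $x\in C$ and $\varphi(x)\in pC$. By (\ref{pd}) the map $\Delta\to C$ extends uniquely to $D'$. So $D'=D$, and the second statement follows from (\ref{lambdamodp}).

b) Put $k=m(p-1)$. The modules $\Lambda$ and $\Lambda_m$ have the same image $\bar\Lambda$ in $(A/\mu^k)[1/p]$. Since $\bar\Lambda$ is a finite $A$-module, $\Delta\otimes_A\bar\Lambda$ is derived $p$-complete. By flatness it is a submodule of $(\Delta/\mu^k)[1/p]$. We obtain a $\Delta$-linear map
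$$\pi_m:D\to(\Delta/\mu^k)[1/p]\quad\text{with}\quad\pi_m(D)=\pi_m(\Delta\Lambda_m).$$
Its restriction to $\Delta$ has kernel $\mu^k\Delta$. Letting $m$ vary we see that $\Delta\to D$ is injective. Hence so is $\Delta\otimes_A\Lambda\to D$, its source being contained in $\Delta[1/p]$.

Clearly $\Delta\Lambda_m\subseteq W_m$. Conversely let $y\in W_m$. After subtracting an element of $\Delta\Lambda_m$ we may assume $\pi_m(y)=0$. Then $p^mm!\,y=a\mu^k$ with $a\in\Delta$, that is, $y=a\gamma_m(x)$. So $W_m=\Delta\otimes_A\Lambda_m$, and the last statement follows from $\Lambda_m/\Lambda_{m-1}\simeq A/pm$.
\end{proof}

Note that the definition of $W_m$ does not involve the framing.

\subsection{The intersection of the Hodge and the Nygaard filtration}
Put $B^i=F^iD\cap\cn^iD$ and $W^i_m=W_m\cap B^i$. These are filtered $\cn^\star\Delta$-modules. They are derived $(p,I)$-complete, being kernels of maps of such modules. By Prop.~\ref{known} c) we have $W_0^\star=\cn^\star\Delta$. Moreover
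\begin{equation}\label{gammadeg}\gamma_m(x)\in W_m^{m(p-1)}.\end{equation}
For the Hodge filtration this holds because $\mu\in\cn^1\Delta$ and $D/F^iD$ is $p$-torsion free. For the Nygaard filtration it follows from (\ref{relations}).

\begin{prop}\label{key}
Let $S\in\cs$.
\begin{enumerate}
\item[a)] For any framing one has $W^i_m=\sum_{l\leq m}\cn^{i-l(p-1)}\Delta\cdot\gamma_l(x)$. In particular $\varphi(W_m^i)\subseteq I^iW_m$.
\item[b)] Let $m\geq1$ and $k=m(p-1)$. The map $as^{-k}\mapsto a\gamma_m(x)$ is an isomorphism of filtered modules
$$\cn^{\star-k}\Delta\{-k\}/pm\xrightarrow{\sim}W^\star_m/W^\star_{m-1}.$$
It is compatible with the divided Frobenius maps and independent of the framing, hence functorial in $S$.
\item[c)] The map $B^i/W^i_m\to D/W_m$ is an isomorphism for $i\leq(m+1)(p-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
a) The inclusion $\supseteq$ follows from (\ref{gammadeg}). For the converse we first analyse the class of $\mu^{p-1}$ in $G=\bigoplus_iG^i$. We have $\mu=\xi\varphi^{-1}(\mu)$, so (\ref{xi}) gives
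$$\mu^{p-1}=\xi^p-p\,\varphi^{-1}(\varepsilon)\xi^{p-1}.$$
Thus the class of $\mu^{p-1}$ in $G^{p-1}$ is $pw$, where $w$ is the class of $-\varphi^{-1}(\varepsilon)\xi^{p-1}$. The injection of Prop.~\ref{known} b) sends $w$ to the unit $-\varepsilon$. Hence $w$ is a nonzerodivisor on $G/p$. As $G$ is $p$-torsion free, $w$ is a nonzerodivisor on $G/m$ for every $m\geq1$.

We argue by induction on $i$, and for fixed $i$ by induction on $m$. The case $i=0$ is Lemma \ref{Wlemma} and the case $m=0$ is Prop.~\ref{known} c). Let $m\geq1$ and $y\in W_m^{i+1}$. By induction on $i$ we can write
$$y=\sum_{l\leq m}y_l\gamma_l(x),\qquad y_l\in\cn^{i_l}\Delta,\quad i_l:=i-l(p-1).$$
It suffices to prove
\begin{equation}\label{top}y_m\in\cn^{i_m+1}\Delta+pm\Delta.\end{equation}
Indeed, $y$ then lies in $\cn^{i_m+1}\Delta\cdot\gamma_m(x)+W^{i+1}_{m-1}$, and induction on $m$ applies.

If $i_m<0$ then (\ref{top}) is trivial, so assume that all $i_l\geq0$. Since $y\in\cn^{i+1}D$, the element
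$$\varphi(y)/\txi^i=\sum_{l\leq m}\bigl(\varphi(y_l)/\txi^{i_l}\bigr)\gamma_l(x)$$
vanishes in $D/p$. By Lemma \ref{Wlemma} a) each $\varphi(y_l)/\txi^{i_l}$ vanishes in $\Delta/(p,\txi)$. By Prop.~\ref{known} b) the class of $y_l$ in $G^{i_l}$ is therefore of the form $p\alpha_l$.

Since $y\in F^{i+1}D$, the element $p^mm!\,y$ of $\cn^i\Delta$ lies in $\cn^{i+1}\Delta$. In $G^i$ this reads
$$p^{m+1}\sum_{l\leq m}\frac{m!}{l!}\,\alpha_lw^l=0.$$
Cancelling $p^{m+1}$ we find $\alpha_mw^m\in mG$, and hence $\alpha_m\in mG$. This proves (\ref{top}). The last assertion of a) follows from (\ref{relations}).

b) The map is well defined by (\ref{relations}) and (\ref{gammadeg}), and surjective by a). It is injective by Lemma \ref{Wlemma} b), because $\cn^j\Delta/pm\to\Delta/pm$ is injective, $\Delta/\cn^j\Delta$ being $p$-torsion free. The Frobenius multiplies both $s^{-k}$ and $\gamma_m(x)$ by $\txi^k$, which gives the compatibility.

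Let $\mu',\txi',s'$ belong to a second framing, and write $s'=us$ with $u\in\Delta^\times$. Applying $\varphi$ gives $\varphi(u)\txi'=u\txi$. Modulo $p$ this becomes $(u\mu')^{p-1}\equiv\mu^{p-1}$. (This expresses that $(\mu s)^{p-1}$ lifts the class $v_1$ of \cite[\S2]{BM}.) Taking $m$-th powers we get
$$(u\mu')^k\equiv\mu^k\pmod{pm\Delta}.$$
The two maps send $s^{-k}$ to $\mu^k/p^mm!$ and to $(u\mu')^k/p^mm!$. The difference of these elements lies in $D$ and in $(p^{m-1}(m-1)!)^{-1}\Delta$, hence in $W_{m-1}$.

c) The map is injective by definition. The element $\gamma_l(x)$ lies in $W_m$ for $l\leq m$ and in $B^i$ for $l>m$. By Lemma \ref{Wlemma} a) the derived $p$-complete module $D/(W_m+B^i)$ is $p$-divisible, hence zero.
\end{proof}

\subsection{The sum of the Hodge and the Nygaard filtration}
Recall that $Q^i=D/(F^iD+\cn^iD)$.

\begin{prop}\label{beta}
For $S\in\cs$ and $n\geq1$ one has $a_n\in F^nD+\cn^nD$. Hence $a_nQ^i=0$ for $i\leq n$.
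\end{prop}

\begin{proof}
Put $\ell=\lfloor(n-1)/(p-1)\rfloor$ and consider the incomplete beta integral
$$f(T):=\frac1{p^\ell\ell!}\int_0^Ty^{n-1}(p-y)^\ell\,dy=\sum_{i=0}^\ell(-1)^i\frac{(n+i-1)!}{p^i\,i!\,(\ell-i)!}\gamma_{n+i}(T).$$
Since $\lfloor(n+\ell)/p\rfloor=\ell$ we have $(n+\ell)!\sim p^\ell\ell!$, and therefore
$$f(p)=\frac{p^n(n-1)!}{(n+\ell)!}\sim a_n.$$
We show that $f(\xi)\in F^nD$ and $f(p)-f(\xi)\in\cn^nD$.

We have $p^ii!\sim(pi)!$ and $n+i-1\geq(p-1)\ell+i\geq pi+(\ell-i)$. So the coefficients of the $\gamma_{n+i}(T)$ in $f$ are $p$-integral. By (\ref{pd}) we have $\gamma_j(\xi)\in D$, and then $\gamma_j(\xi)\in F^jD$ by Prop.~\ref{known} c). Hence $f(\xi)\in F^nD$.

Put $z=1-\txi/p=(1-\varepsilon)-x$. Then $\varphi(z)\in pD$, so $z$ has divided powers in $D$ by (\ref{pd}). The substitution $y=p(1-v)$ gives
\begin{align*}
\varphi\bigl(f(p)-f(\xi)\bigr)=f(p)-f(\txi)&=\frac{p^n}{\ell!}\int_0^z(1-v)^{n-1}v^\ell\,dv\\
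&=p^n\sum_{i=0}^{n-1}(-1)^i\binom{n-1}i\frac{(\ell+i)!}{\ell!}\gamma_{\ell+i+1}(z).
\end{align*}
This lies in $p^nD$, so $f(p)-f(\xi)\in\cn^nD$.
\end{proof}

\section{The cone of the de Rham logarithm}\label{conesec}

\subsection{The fundamental square with coefficients}
For $S\in\cs$ let $\cm(S)$ be the stable $\infty$-category of pairs $M=(M^\star,\varphi)$ of the following kind. The first entry is a filtered $\cn^\star\Delta$-module in the derived sense, constant in degrees $\leq0$, with $(p,I)$-complete terms. The second entry is a filtered map $\varphi:M^\star\to I^\star\otimes_\Delta M^0$, semilinear over $\varphi:\cn^\star\Delta\to I^\star$. From now on $\otimes$ denotes the completed derived tensor product of filtered $\cn^\star\Delta$-modules. It makes $\cm(S)$ symmetric monoidal with unit $\one=\cn^\star\Delta$. Since passing to the associated graded is monoidal, we have the following.
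\begin{equation}\label{conn}
\parbox{0.85\textwidth}{If $Z^j\to Z^0$ is an isomorphism for all $j\leq i$, then $(M\otimes Z)^j\to(M\otimes Z)^0=M^0\otimes_\Delta Z^0$ is an isomorphism for all $j\leq i$.}
\end{equation}
For $n\geq0$ put
$$\Syn_n(M):=\fibre\bigl(M^n\{n\}\xrightarrow{\mathrm{can}-\varphi}M^0\{n\}\bigr).$$
The filtered modules $\cn^\star D$, $B^\star$, $W_m^\star$ and $\one\langle k\rangle:=\cn^{\star-k}\Delta\{-k\}$ for $k\geq0$ are objects of $\cm(S)$. For $k\leq n$ we have
\begin{equation}\label{twist}\Syn_n(M\otimes\one\langle k\rangle)\simeq\Syn_{n-k}(M).\end{equation}

The twist $D\{n\}$ is canonically trivial, and we omit it from the notation for $D$-modules. For $M\in\cm(S)$ there is a commutative square
\begin{equation}\label{Msquare}\begin{CD}
\Syn_n(M)@>>>\Syn_n(M\otimes\cn^\star D)\\
@VVV@VVV\\
(M\otimes F^\star D)^n@>>>M^0\otimes_\Delta D.
\end{CD}\end{equation}
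Its vertical maps are the projections to filtration degree $n$, followed by the maps induced by $\cn^\star\Delta\to F^\star D$ and $\cn^\star D\to D$. Let $\log_M$ be the map of horizontal fibres. For $M=\one$ the square (\ref{Msquare}) is (\ref{square}) for $\Spf(S)$. This identification is functorial in $S$, since both squares are formed from the same diagram of discrete modules.

\subsection{The local computation}

\begin{lemma}\label{vanish}
Let $M\in\cm(S)$ be such that $M^j\to M^0$ is an isomorphism for $j\leq n+1$. Then $\Syn_n(M)=0$.
\end{lemma}

\begin{proof}
Choose a framing and let $\psi$ be the $\varphi$-semilinear endomorphism $\varphi/\txi^{n+1}$ of $C:=M^0\simeq M^{n+1}$. Using the basis $s^n$, the complex $\Syn_n(M)$ is the fibre of $1-\txi\psi$ on $C$. We have $\psi\mu=\mu\txi\psi$. So the maps $1-\txi^{j+1}\psi$ for $j\geq0$ form an endomorphism of the tower
$$\cdots\xrightarrow{\mu}C\xrightarrow{\mu}C,$$
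whose limit is zero by completeness. On each graded piece $C/\mu$ the element $\txi$ acts as $p$. The induced endomorphism of $C/\mu$ is thus of the form $1-p\psi'$, and it is an isomorphism by $p$-completeness. Hence $1-\txi\psi$ is an isomorphism.
\end{proof}

Define
$$\ck_n(M):=\Cone\bigl(\Syn_n(M)\to\Syn_n(M\otimes B^\star)\bigr),\qquad\cq_n(M):=(M\otimes Q^\star)^n.$$

\begin{theorem}\label{localthm}
Let $n\geq 1$. The following hold functorially in $S\in\cs$ and $M\in\cm(S)$.
\begin{enumerate}
\item[a)] There is a fibre sequence $\ck_n(M)\to\Cone(\log_M)\to\cq_n(M)[-1]$.
\item[b)] The complex $\ck_n(M)$ has a finite filtration with graded pieces $\Syn_{n-k}(M)/pk$ for $0<k\leq n$, $p-1\mid k$.
\item[c)] The functors $\ck_n$, $\cq_n$ and $\Cone(\log)$ are annihilated by $b_n$, $a_n$ and $c_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) The maps from $\cn^\star\Delta$ to $\cn^\star D$ and to $F^\star D$ both factor through $B^\star$. Hence $\log_M$ factors through
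$$Y:=\fibre\bigl(\Syn_n(M\otimes B^\star)\to\Syn_n(M\otimes\cn^\star D)\bigr),$$
and the cone of the map to $Y$ is $\ck_n(M)$. Since $B^0=\cn^0D$, the projection to filtration degree $n$ gives
$$Y\simeq\bigl(M\otimes(\cn^\star D/B^\star)\bigr)^n[-1].$$
The target of $\log_M$ is $(M\otimes(D/F^\star D))^n[-1]$. The map from $Y$ to this target is induced by the first map in the exact sequence of filtered modules
$$0\to\cn^\star D/B^\star\to D/F^\star D\to Q^\star\to0.$$
Its cone is therefore $\cq_n(M)[-1]$, and a) follows from the octahedral axiom.

b) Put $r=\lfloor n/(p-1)\rfloor$, so that $n+1\leq(r+1)(p-1)$. By Prop.~\ref{key} c), (\ref{conn}) and Lemma \ref{vanish} we have $\Syn_n(M\otimes(B^\star/W^\star_r))=0$. Hence
$$\ck_n(M)\simeq\Syn_n\bigl(M\otimes(W_r^\star/W_0^\star)\bigr).$$
Filter this by the $W^\star_m$ for $m\leq r$. With $k=m(p-1)$ we have $pm\sim pk$, and Prop.~\ref{key} b) gives a functorial isomorphism $W_m^\star/W_{m-1}^\star\simeq\one\langle k\rangle/pk$. Now use (\ref{twist}).

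c) The statement for $\ck_n$ follows from b). The kernel of the surjection of filtered modules $Q^\star\to Q^{\min(\star,n)}$ vanishes in degrees $\leq n$. By (\ref{conn}) we obtain $\cq_n(M)\simeq(M\otimes Q^{\min(\star,n)})^n$. By Prop.~\ref{beta}, multiplication by $a_n$ is the zero map on the discrete filtered module $Q^{\min(\star,n)}$. This gives the statement for $\cq_n$, and the one for the cone follows from a).
\end{proof}

\subsection{Globalisation}\label{global}
Let $Y$ be a functor from $\cs$ to complexes, and let $\X$ be a $p$-torsion free quasisyntomic formal scheme. Put
\begin{equation}\label{unfold}Y(\X):=\varprojlim_{\Spf(S)\to\X,\ S\in\cs}Y(S).\end{equation}
This construction is exact and lax monoidal in $Y$. If $Y$ has discrete values, then $Y(\X)$ lies in cohomological degrees $\geq0$. Every $p$-torsion free quasisyntomic ring has a quasisyntomic cover whose \v Cech nerve lies in $\cs$: first extend scalars to $\bz_p^{cyc}$ and then use \cite[\S4.4]{BMS}. By quasisyntomic descent, (\ref{unfold}) therefore recovers the square (\ref{square}), the Nygaard filtered prismatic cohomology of $\X$ and $\X/p$, and the Hodge filtered de Rham cohomology of $\X$.

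Let $\mathscr E$ be a prismatic $F$-gauge on $\X$. Its pullback to $S\in\cs$ is a $\bz$-filtered $\cn^\star\Delta$-module with a filtered Frobenius map \cite[\S5.5, \S6.1]{Bha}. We call $\mathscr E$ \emph{effective} if these filtrations are constant in degrees $\leq0$, so that they define objects $M_S\in\cm(S)$. On quasi-compact $\X$ every perfect $F$-gauge has an effective twist. We have $R\Gamma_\syn(\X,\mathscr E\{j\})=\varprojlim_S\Syn_j(M_S)$ for $j\geq0$. The \emph{fundamental square of $\mathscr E\{n\}$} is the limit of the squares (\ref{Msquare}) for the $M_S$, and $\log_{\mathscr E}$, $\ck_n(\mathscr E)$, $\cq_n(\mathscr E)$ are the corresponding limits.

For constant coefficients we extend to all derived formal schemes in the usual way. Restrict (\ref{unfold}) to the $p$-completions of finitely generated polynomial rings. Left Kan extend to animated rings, with values in $p$-complete complexes. Then take the limit over the affine opens of $\X$. Applied to $\Syn_n(B^\star)$, $\ck_n(\one)$ and $\cq_n(\one)=Q^n$, this defines $R\Gamma^{\mathrm{FM}}_\syn(\X,\bz_p(n))$, $\ck_n(\X)$ and $\cq_n(\X)$.

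\begin{corollary}\label{globalcor}
The fibre sequence and the filtration on $\ck_n$ in Thm.~\ref{main} a) exist. Moreover Thm.~\ref{main} b), d) and Thm.~\ref{FMthm} hold.
\end{corollary}

\begin{proof}
Part d) follows from Thm.~\ref{localthm} by passing to the limit. Syntomic cohomology commutes with sifted colimits of animated rings \cite[Prop.~7.4.8]{BL}. So do $R\mapsto R\otimes^L\bF_p$, the functors $L\widehat\Omega^j$ and $\dR^{<n}$. All these cohomology theories satisfy Zariski descent. Hence the above extension recovers them, together with the map $\log_\X$, on all derived formal schemes. The extension is an exact functor of $Y$, so it preserves fibre sequences, finite filtrations and nullhomotopies. Now apply Thm.~\ref{localthm} with $M=\one$.
\end{proof}

\begin{remark}(Small weight)
For $n\leq p-1$ one has $F^nD\subseteq\cn^nD$ \cite[Prop.~5.1.1]{FKM}. So $B^n=F^nD$, and our Fontaine--Messing cohomology is the one of \cite[\S5.1]{FKM}. For quasi-compact and quasi-separated $\X$, the fibre of its map to $R\Gamma_\syn(\X/p,\bz_p(n))$ is $\dR^{<n,\rel}_\X[-1]$ by \cite[Rem.~5.2.1]{FKM}. In the first weight not covered by \cite[Thm.~1.2.1 b)]{FKM}, Thm.~\ref{FMthm} thus gives a fibre sequence
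$$R\Gamma_\syn(\X,\bz_p(p-1))^\rel\to\dR_\X^{<p-1,\rel}[-1]\to R\Gamma_\et(\X,\bF_p).$$
\end{remark}

\section{Optimality of the exponent}\label{optsec}

\subsection{Unramified extensions of $\bq_p$}
Let $K/\bq_p$ be unramified of degree $f$ and $\X=\Spf(\co_K)$. The syntomic cohomology of a finite field vanishes in positive weight. So the source of $\log_\X$ has cohomology groups $H^i:=H^i_\syn(\X,\bz_p(n))$. Its target is $\co_K[-1]$.

For $n=1$ the only nonzero group is $H^1=1+p\co_K$. For $n\geq2$ one has $H^i=H^i(K,\bz_p(n))$ by \cite[Thm.~1.8]{BM}, see \cite[\S1.2]{FKM}. In that case $H^0=0$, $|H^1_{tors}|=w_n$ and, by Tate duality, $|H^2|=w_{n-1}$. Here for $j\neq0$
$$w_j:=|H^0(K,\bq_p/\bz_p(j))|\sim\begin{cases}1&p-1\nmid j\\ 4j&p=2,\ j\text{ even}\\ pj&\text{otherwise}\end{cases}$$
does not depend on $f$. The complex $\dR^{<n}_{\X/p}$ is a group of order $p^{nf}$ in degree $0$. The determinant formula \cite[Thm.~1.2.1 c)]{FKM}, which for $n\geq 2$ amounts here to \cite[Thm.~4.2]{BK}, therefore reads
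\begin{equation}\label{index}
[\co_K:\log_\X H^1]\sim\bigl(p^n(n-1)!\bigr)^f\cdot\frac{|H^1_{tors}|}{|H^2|}.
\end{equation}

\begin{prop}\label{unram}
\begin{enumerate}
\item[a)] Let $K=\bq_p$. If $n=1$, or if $n$ is even and divisible by $p-1$, then $\log_\X H^1=c_n\bz_p$.
\item[b)] If $n\geq2$, $p-1\nmid n$ and $p^f>w_{n-1}$, then $\co_K/\log_\X H^1$ is not annihilated by $c_n/p$.
\end{enumerate}
\end{prop}

\begin{proof}
In a) the last factor of (\ref{index}) is $\sim pn$ if $p-1\mid n$, and it is $1$ if $n=1$ and $p$ is odd. So the index is $\sim c_n$. In b) the index is $\sim c_n^f/w_{n-1}$, which exceeds the index of $(c_n/p)\co_K$.
\end{proof}

This proves Thm.~\ref{main} c) unless $p=2$ and $n\geq3$ is odd.

\subsection{Odd weight at the prime $2$}
Let $p=2$ and let $n\geq3$ be odd, so that $c_n\sim2c_{n-1}$. The additional factor $2$ comes from a cup product. For a unit $u$ we denote by $\{u\}$ its class in $H^1(-,\bz_2(1))$.

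\begin{lemma}\label{hilbert}
If $\eta$ generates $H^1(\bq_2,\bz_2(n-1))$ modulo torsion, then $\eta\cup\{-1\}\neq0$ in $H^2(\bq_2,\bz_2(n))$.
\end{lemma}

\begin{proof}
Identify $H^1(\bq_2,\bz/2)$ with $\bq_2^\times/2$, with the Hilbert symbol as pairing. Let $\chi$ be the cyclotomic character. For $j\neq0$ let $t_j\in\bq_2^\times/2$ be the class of the character $(\chi^j-1)/w_j$ modulo $2$. Then $t_j=-1$ for odd $j$ and $t_j=2$ for even $j$. The class $t_j$ generates the image of $H^1(\bq_2,\bz_2(j))_{tors}$. It also generates the image of the boundary map from $H^0(\bq_2,\bq_2/\bz_2(j))$.

Let $\beta_j:H^1(\bq_2,\bz/2)\to H^2(\bq_2,\bz_2(j))$ be the Bockstein map. For $j\geq 2$ Tate duality gives
$$H^1(\bq_2,\bz_2(j))/2=\ker\beta_j=t_{1-j}^\perp.$$
For $j=n-1$ this group is $(-1)^\perp=\{1,2,5,10\}$, and the torsion subgroup maps onto $\{1,2\}$. So the reduction $\bar\eta$ is $5$ or $10$. Since $(2,5)=(2,10)=-1$, we have $\bar\eta\notin2^\perp=\ker\beta_n$. Finally $\{-1\}$ is the Bockstein of the generator of $H^0(\bq_2,\bz/2)$. Hence $\eta\cup\{-1\}=\beta_n(\bar\eta)\neq0$.
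\end{proof}

Let $\bg=\Spf\bz_2\langle T^{\pm1}\rangle$ and let $\sigma$ be the involution $T\mapsto-T$. Syntomic cohomology of a smooth $\bF_2$-scheme vanishes in weights above its dimension \cite[\S8]{BMS}. So relative and absolute syntomic cohomology agree in the next lemma.

\begin{lemma}\label{gm}
There is no $\sigma$-invariant class $y\in H^2_\syn(\bg,\bz_2(n))$ with $\log y=c_{n-1}\,dT/T$.
\end{lemma}

\begin{proof}
Cover the formal projective line $\mathbb P^1$ by the affine lines $\mathbb A_+$ and $\mathbb A_-$ with coordinates $T$ and $T^{-1}$, and let $\partial$ be the Mayer--Vietoris boundary map. The class $h=\partial\{T\}$ is the first Chern class of $\co(\pm1)$. Its de Rham specialisation is the generator $\pm\partial(dT/T)$ of $H^2(\dR^{<n}_{\mathbb P^1})=\bz_2$ \cite[\S\S7.5--7.6]{BL}. The projective bundle formula \cite[Thm.~9.1.1]{BL} and the Mayer--Vietoris sequence give
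$$H^2_\syn(\bg,\bz_2(n))=H^2(\bq_2,\bz_2(n))\oplus H_+\oplus H_-\oplus\bigl(H^1(\bq_2,\bz_2(n-1))\cup\{T\}\bigr),$$
where $H_\pm\subseteq H^2_\syn(\mathbb A_\pm,\bz_2(n))$ is the kernel of restriction to the origin.

Suppose $y$ exists, and let $\eta\cup\{T\}$ be its last component. The involution $\sigma$ fixes the first summand, preserves $H_\pm$, and sends $\{T\}$ to $\{T\}+\{-1\}$. The first component of $\sigma y-y=0$ is therefore $\eta\cup\{-1\}=0$.

The squares (\ref{square}) for varying $n$ form a square of graded commutative algebras, as is evident on $\cs$. Hence $\log(\eta\cup h)=\pm\log(\eta)\cdot\partial(dT/T)$. Applying $\partial$ to $\log y=c_{n-1}\,dT/T$ we get $\log\eta=\pm c_{n-1}$. By Prop.~\ref{unram} a) in weight $n-1$, the class $\eta$ generates $H^1(\bq_2,\bz_2(n-1))$ modulo torsion. This contradicts Lemma \ref{hilbert}.
\end{proof}

It remains to make the action of $\sigma$ free, which we do by the usual approximation of a classifying stack. Let $\sigma$ act on the formal affine space $V=\mathbb A^4\times\mathbb A^4$ over $\bz_2$ by switching the factors. It acts freely on the complement $U$ of the diagonal. So $\X:=(\bg\times U)/\sigma$ is a smooth quasi-compact formal scheme. The closed invariant form $dT/T$ defines a class $\omega\in H^1(\dR^{<n}_\X)$.

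\begin{prop}\label{dyadic}
The class $c_{n-1}\omega$ is not in the image of $H^2(\log_\X)$. Hence the cokernel of $H^2(\log_\X)$ is not annihilated by $c_n/2$.
\end{prop}

\begin{proof}
We claim that restriction from $\bg\times V$ to $\bg\times U$ is an isomorphism on $H^2$ of both the source and the target of the de Rham logarithm. Syntomic cohomology can be computed from Nygaard completed prismatic cohomology \cite[Prop.~7.4.6]{BL}. On a smooth formal scheme and on its special fibre, the Nygaard graded pieces are finite extensions of complexes $\Omega^j[-l]$ and $(\Omega^j/a)[-l]$ with $l\geq0$ and $a\geq1$. This follows from (\ref{sen}) below and from \cite[\S8.1]{BMS}, respectively. The complement of $U$ has codimension $4$, so the cohomology of these complexes with supports in it vanishes in degrees $\leq3$. This proves the claim.

Suppose $c_{n-1}\omega=\log_\X y$. The pullback of $y$ to $\bg\times U$ is $\sigma$-invariant. By the claim it extends to an invariant class on $\bg\times V$ with logarithm $c_{n-1}\,dT/T$. Its restriction to $\bg\times\{0\}$ contradicts Lemma \ref{gm}.
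\end{proof}

\section{The filtration on $\cq_n$ by Hodge cohomology}\label{qsec}

For $S\in\cs$ put $P^i:=\ker(Q^{i+1}\to Q^i)$. Then $Q^n$ has a finite filtration with graded pieces $P^0,\dots,P^{n-1}$. The definitions of $B^\star$ and $Q^\star$ give an exact sequence of graded $G$-modules
\begin{equation}\label{Pseq}0\to\gr^*B\to\gr^*_FD\oplus\gr^*_\cn D\to P^*\to0.\end{equation}
We use (\ref{unfold}) to evaluate these functors on $R=\bz_p\langle T_1,\dots,T_d\rangle$.

\subsection{A K\"unneth formula}
For any animated ring $R'$, the Nygaard graded piece $G^i(R')$ has a functorial finite filtration with graded pieces
\begin{equation}\label{sen}
L\widehat\Omega^i_{R'}[-i]\qquad\text{and}\qquad L\widehat\Omega^{i-k}_{R'}[k-i]\otimes\fibre(\bz_p\xrightarrow k\bz_p),\quad1\leq k\leq i,
\end{equation}
the first being the quotient given by de Rham specialisation. See \cite[Lemma 2.3.1 d), proof of Prop.~2.5.1]{FKM}. This filtration comes from the multiplicative filtration $\mathscr I^k\cn^{\star-k}$ on the Cartier--Witt stack. It is therefore a filtration by graded $G^*(R')$-modules, and $G^*(R')$ acts on the graded pieces through Hodge cohomology.

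For $R=\bz_p\langle T_1,\dots,T_d\rangle$ it follows from (\ref{sen}) that $G^0(R)=R$ and that
\begin{equation}\label{forms}H^j(G^j(R))\xrightarrow{\sim}\widehat\Omega^j_R.\end{equation}
Indeed, the term with $k=1$ vanishes and those with $k\geq2$ lie in degrees $<j$. Let $Y^*$ be a functor on such rings with values in graded $G^*$-modules. Multiplication by $R$ and by the classes $dT_J\in H^{|J|}(G^{|J|}(R))$ gives maps
$$\kappa_Y:\bigoplus_{J\subseteq\{1,\dots,d\}}R\,\widehat\otimes_{\bz_p}Y^{i-|J|}(\bz_p)[-|J|]\to Y^i(R),$$
natural in $Y^*$.

\begin{lemma}\label{kuenneth}
The map $\kappa_P$ is an isomorphism for all $i$.
\end{lemma}

\begin{proof}
The class of $Y^*$ for which $\kappa_Y$ is an isomorphism for all $i$ is closed under cones, extensions and shifts of the grading. It contains the Hodge cohomology of $R$, that is $\gr_F^*D$. It also contains the Hodge cohomology of $R/p$ relative to $\bz_p$, by the K\"unneth formula for the cotangent complex. By (\ref{sen}) for $R'=R$ and $R'=R/p$ it contains $G^*$ and $\gr^*_\cn D$.

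Breuil--Kisin twists of $G^*$ are canonically trivial, since $\Delta\{1\}/\cn^1=D\{1\}/F^1=S$. By Prop.~\ref{key} b) and c), $\gr^*B$ thus has a filtration, finite in each degree, with graded pieces
\begin{equation}\label{grB}G^*\qquad\text{and}\qquad G^{*-m(p-1)}/pm,\quad m\geq1.\end{equation}
So the class contains $\gr^*B$, and by (\ref{Pseq}) it contains $P^*$.
\end{proof}

\subsection{The graded pieces}

\begin{lemma}\label{point}
For $k\geq0$ one has $P^k(\bz_p)\simeq\bz_p/e_k$, placed in degree $0$.
\end{lemma}

\begin{proof}
For $k=0$ the sequence (\ref{Pseq}) gives $P^0(\bz_p)=\bF_p$. For $k>0$ it gives a fibre sequence
$$\gr^kB(\bz_p)\to\bF_p\to P^k(\bz_p).$$
By (\ref{sen}) we have $G^0(\bz_p)=\bz_p$ and $G^j(\bz_p)=(\bz_p/j)[-1]$ for $j>0$. By (\ref{grB}) the complex $\gr^kB(\bz_p)$ has finite cohomology and lies in degrees $\leq1$. So $P^k(\bz_p)$ lies in degrees $\leq0$. It also lies in degrees $\geq0$, because $P^k$ is discrete on $\cs$. It is therefore a finite group.

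We compute its order from multiplicative Euler characteristics. In (\ref{grB}) the piece $G^k(\bz_p)$ contributes $1/k$. The piece with index $m$ contributes $pm$ if $k=m(p-1)$, and $1$ otherwise. Hence $|P^k(\bz_p)|\sim pk$ if $p-1\nmid k$, and $|P^k(\bz_p)|=1$ if $p-1\mid k$. In all cases $|P^k(\bz_p)|\sim e_k$.

It remains to see that this group is cyclic. Choose $n>k$ even and divisible by $p-1$. Then $\cq_n(\bz_p)$ is a group of order $\sim a_n$ which has $P^k(\bz_p)$ as a subquotient. If it were not cyclic, it would be annihilated by $a_n/p$. By Cor.~\ref{globalcor} the cohomology of $\Cone(\log_{\Spf\bz_p})$ would then be annihilated by $c_n/p$, contrary to Prop.~\ref{unram} a).
\end{proof}

\begin{theorem}\label{qfil}
For every derived formal scheme $\X$ the complex $\cq_n(\X)$ has a finite functorial filtration with graded pieces $(L\widehat\Omega^j_\X/e_k)[-j]$, where $j,k\geq0$ and $j+k<n$.
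\end{theorem}

\begin{proof}
By the construction of $\cq_n$ in \ref{global}, it suffices to give such a filtration functorially on the rings $R=\bz_p\langle T_1,\dots,T_d\rangle$. The product map
$$H^j(G^j(R))\otimes_{\bz_p}P^{i-j}(\bz_p)\to H^j(P^i(R))$$
is functorial in $R$ and does not involve the coordinates. By Lemmas \ref{kuenneth} and \ref{point} it is an isomorphism, and $H^j(P^i(R))=0$ unless $0\leq j\leq i$. By (\ref{forms}) and Lemma \ref{point} its source is $\widehat\Omega^j_R/e_{i-j}$. So the Postnikov filtration of $P^i(R)$ has graded pieces $(\widehat\Omega^j_R/e_{i-j})[-j]$ for $0\leq j\leq i$. Use these filtrations to refine the filtration of $\cq_n(R)$ with graded pieces $P^0(R),\dots,P^{n-1}(R)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}(The prime $2$)
For $p=2$ one has $\cq_n(\X)\simeq\dR^{<n}_\X/2$ in every weight. Indeed $a_i=2$ for all $i\geq1$, so Prop.~\ref{beta} gives compatible maps $D/(F^iD+2D)\to Q^i$. The induced map $\gr^*_FD/2\to P^*$ is an isomorphism on $\bz_2$ by Lemma \ref{point}, and hence on all $R=\bz_2\langle T_1,\dots,T_d\rangle$ by Lemma \ref{kuenneth}.
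\end{remark}

\end{document}
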